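# Point-Countable Bases Do Not Reflect Below the First Fix Point of Uncountable Cofinality

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1. Small subspaces do not decide whether there is a point-countable base**
[We state the theorems, and put the almost free families of [Sh 523] into the form used later.]

**§2. Nice sets of cardinals and fans**
[From those families we build a system of uncountable sets. On a small domain, one function into $\omega$ is large almost everywhere on each of them. On the whole domain, no function is.]

**§3. The spaces**
[We deduce the theorems, on point-countable bases and on metrizability, and say what is left open.]

## §1. Small Subspaces Do Not Decide Whether There Is a Point-Countable Base

**1.1 Definition.** 1) $NPB(\lambda)$ says that some regular first countable space has no point-countable base, although each of its subspaces of cardinality $<\lambda$ has one.

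2) $\lambda^*$ is the least cardinal of uncountable cofinality with $\lambda^*=\aleph_{\lambda^*}$. It is the $\omega_1$-th fix point of the $\aleph$-function.

**1.2 Theorem (ZFC).** *$NPB(\lambda)$ holds for every $\lambda<\lambda^*$. It is witnessed by a zero-dimensional Moore space that is not meta-Lindelöf, in which every subspace of cardinality $<\lambda$ is metacompact and has a point-countable base.*

The same combinatorics also gives the following.

**1.3 Theorem (ZFC).** *For every $\lambda<\lambda^*$ there is a zero-dimensional Moore space that is not collectionwise Hausdorff, in which every subspace of cardinality $<\lambda$ is metrizable.*

**History.** The reflection problem for point-countable bases asks whether $NPB(\aleph_2)$ can fail; for background see [Ba] and [Gr]. The example of Hajnal and Juhász [HJ] gives $NPB(\lambda)$ from a non-reflecting stationary subset of $\lambda$ consisting of points of countable cofinality. Such a set need not exist.

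The positive results restrict the space. Balogh [Ba] proved reflection for regular spaces of density $\le\aleph_1$. By [FJSSU], it is consistent that meta-Lindelöfness reflects in locally separable countably tight spaces. Reflection for all first countable spaces would have given a consistent positive solution of the point-countable base problem of Collins, Reed and Roscoe [CRR]. To our knowledge, no instance of $NPB(\lambda)$ with $\lambda\ge\aleph_2$ was known in ZFC.

The parallel questions for metrizability and for the collectionwise Hausdorff property are due to Hamburger and to Fleissner. See [LL] and [Sh E9] for examples under extra hypotheses. Theorem 1.3 shows that these properties too fail to reflect all the way up to $\lambda^*$.

For abelian groups, Magidor and Shelah [MgSh 204] proved incompactness below the first fix point. They also showed, from large cardinals, that ZFC gives no more. The spaces here go past that bound.

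**The method.** We use the idea of [Sh 523]. A ladder is multiplied by the range of a function from a pcf scale, and the analysis of good points shows that the resulting arrays are almost free. Iterating gives objects with several ladders of different cofinalities. In a small subfamily, each object is freed along one of its ladders.

A choice of basic neighbourhoods cannot record which ladder was used. It records only a natural number, and a larger number is never worse. Our new step is to replace each ordinal by an $\omega$-sequence of ordinals. The number then records the first place at which the sequence passes a certain bound. Sequences with a long common stem have only finitely many such places available to them.

We write $S^\mu_\chi=\{\beta<\mu:\operatorname{cf}(\beta)=\chi\}$. For a finite set $\mathfrak a$ of regular cardinals, $\prod\mathfrak a$ is ordered coordinatewise.

**1.4 Definition.** Let $\mu$ be regular, and let $\mathfrak a$ be a finite nonempty set of regular cardinals below $\mu$. A *free $(\mu,\mathfrak a)$-system* consists of:

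(a) a stationary set $S\subseteq\mu$;

(b) for each $d\in\prod\mathfrak a$, a regressive function $g_d:S\to\mu$;

(c) for each $\xi<\mu$, a function $\ell_\xi:S\cap\xi\to\prod\mathfrak a$ such that every $g_d$ is one-to-one on $\{\beta\in S\cap\xi:\ell_\xi(\beta)\le d\}$.

The following is the only deep result we quote.

**1.5 Fact** ([Sh 523, Conclusion 2.6], building on [MgSh 204]). *Let $\kappa<\chi$ be infinite regular cardinals and $\mu=\chi^{+\kappa+1}$. There are a stationary $S\subseteq S^\mu_\chi$ and ordinals $\alpha^\beta_{i,j}<\beta$, for $\beta\in S$, $i<\chi$, $j<\kappa$, with the following property. For every $E\subseteq S$ of cardinality $<\mu$ one can choose $i_\beta<\chi$ and $j_\beta<\kappa$, for $\beta\in E$, so that the sets*
$$\{\alpha^\beta_{i,j}: i_\beta<i<\chi,\ j_\beta<j<\kappa\}\qquad(\beta\in E)$$
*are pairwise disjoint.*

**1.6 Claim.** *Let $\kappa<\chi$ be infinite regular cardinals.*

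*1) There is a free $(\chi^+,\{\chi\})$-system.*

*2) There is a free $(\chi^{+\kappa+1},\{\kappa,\chi\})$-system.*

*Proof.* 1) This is folklore. Let $S=S^{\chi^+}_\chi$. For $\beta\in S$, let the ladder $\langle g_i(\beta):i<\chi\rangle$ be increasing and cofinal in $\beta$. If $\beta'\ne\beta$, the ladder of $\beta'$ meets $\beta$ in a bounded set.

Given $\xi$, list $S\cap\xi$ in order type $\le\chi$. Fewer than $\chi$ ordinals precede $\beta$ in the list. So we can choose $\ell_\xi(\beta)<\chi$ such that no $g_i(\beta)$ with $i\ge\ell_\xi(\beta)$ lies on any of their ladders.

2) Use 1.5 with $g_d(\beta)=\alpha^\beta_{d(\chi),d(\kappa)}$. Given $\xi$, take $E=S\cap\xi$, and let $\ell_\xi(\beta)$ have the coordinates $i_\beta+1$ and $j_\beta+1$. $\square_{1.6}$

At $\omega_2$ we need a variant, which is essentially Sierpiński's decomposition of the square of $\omega_1$.

**1.7 Claim.** *Let $S=S^{\omega_2}_{\omega_1}$. There are regressive functions $g_i:S\to\omega_2$ for $i<\omega_1$, and functions $\ell_\xi:S\cap\xi\to\omega_1$ for $\xi<\omega_2$, such that:*

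$(*)$ *if $\alpha<\beta$ are in $S\cap\xi$ and $\ell_\xi(\alpha),\ell_\xi(\beta)\le i$, then $\alpha<g_i(\beta)$.*

*Proof.* Fix one-to-one maps $e_\beta:\beta\to\omega_1$. Put
$$g_i(\beta)=\sup\{\alpha+1:\alpha<\beta,\ e_\beta(\alpha)\le i\}.$$
This is the supremum of a countable set, so it is below $\beta$.

Given $\xi$, list $S\cap\xi$ in order type $\le\omega_1$. Let $\ell_\xi(\beta)$ be the supremum of the ordinals $e_{\max\{\beta,\beta'\}}(\min\{\beta,\beta'\})$, over all $\beta'$ listed before $\beta$. Then $e_\beta(\alpha)\le\max\{\ell_\xi(\alpha),\ell_\xi(\beta)\}$ for $\alpha<\beta$ in $S\cap\xi$, which gives $(*)$. $\square_{1.7}$

## §2. Nice Sets of Cardinals and Fans

The first definition is modelled on the nicely incompact sets of [Sh 523, §2]. Clause $(\beta)$ is what carries us past fix points.

**2.1 Definition.** A countable set $K$ of uncountable regular cardinals is *nice* if $\omega_1,\omega_2\in K$ and every $\mu\in K$ above $\omega_2$ satisfies one of the following.

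$(\alpha)$ There is a free $(\mu,\mathfrak a)$-system for some finite nonempty $\mathfrak a\subseteq K\cap[\omega_2,\mu)$.

$(\beta)$ $\mu=\operatorname{cf}(\prod\mathfrak b/D)$ for some $\mathfrak b\subseteq K\cap[\omega_2,\mu)$ and some ultrafilter $D$ on $\mathfrak b$.

A cardinal is *nice* if it belongs to a nice set.

**2.2 Claim.** *1) If $\chi$ is nice, so is $\chi^+$.*

*2) If $\omega_2\le\kappa<\chi$ are nice, so is $\chi^{+\kappa+1}$.*

*3) If $\omega_2\le\mu_0<\mu_1<\cdots$ are nice, some nice cardinal is above all of them.*

*4) For every $\lambda<\lambda^*$ there is a nice cardinal $\ge\lambda$.*

*Proof.* The set $\{\omega_1,\omega_2\}$ is nice, and a countable union of nice sets is nice. So 1) and 2) follow from 1.6.

For 3), let $D$ be a non-principal ultrafilter on $\mathfrak b=\{\mu_m:m<\omega\}$. Any $\mu_m$ members of $\prod\mathfrak b$ have a strict upper bound modulo $D$. Hence the regular cardinal $\operatorname{cf}(\prod\mathfrak b/D)$ exceeds every $\mu_m$, and it is nice by $(\beta)$.

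If 4) fails, the nice cardinals have a supremum $\mu<\lambda^*$. By 1) it is not attained, and by 3) it has uncountable cofinality. For nice $\kappa\ge\omega_2$, parts 1) and 2) give $\aleph_\kappa\le(\kappa^+)^{+\kappa}<\mu$. So $\aleph_\mu=\mu$, contradicting the minimality of $\lambda^*$. $\square_{2.2}$

**2.3 Context.** Fix a nice set $K$. For each $\mu\in K$ above $\omega_2$, fix one of the clauses of 2.1 that it satisfies.

(a) Let $L$ consist of $\omega_2$ and the cardinals assigned clause $(\alpha)$. For $\mu\in L$ fix witnesses $\mathfrak a_\mu$, $S_\mu$, $g^\mu_d$, $\ell^\mu_\xi$. For $\mu=\omega_2$ take them from 1.7, with $\mathfrak a_{\omega_2}=\{\omega_1\}$.

(b) For $\mu$ assigned clause $(\beta)$, fix $\mathfrak b_\mu$ and $D_\mu$. Fix also a sequence $\langle f^\mu_\xi:\xi<\mu\rangle$ that is increasing and cofinal in $\prod\mathfrak b_\mu$ modulo $D_\mu$.

(c) Write $K=\bigcup_nK_n$ as an increasing union of finite sets, with $\omega_1,\omega_2\in K_0$. Put $L_n=L\cap K_n$ and $r(\mu)=\min\{n:\mu\in K_n\}$.

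**2.4 Definition.** Let $X$ be the set of all
$$x=(i_x,\langle x_\mu:\mu\in L\rangle)\quad\text{with } i_x<\omega_1 \text{ and } x_\mu\in{}^\omega S_\mu.$$
By induction on $\mu\in K$ define the *height* $h_\mu(x)<\mu$:

(a) $h_{\omega_1}(x)=i_x$;

(b) $h_\mu(x)=\sup_k(x_\mu(k)+1)$ for $\mu\in L$;

(c) for the other $\mu$, $h_\mu(x)$ is the least $\xi$ with $\langle h_\nu(x):\nu\in\mathfrak b_\mu\rangle\le f^\mu_\xi$ modulo $D_\mu$.

**2.5 Definition.** Let $n<\omega$, and let $M\subseteq L$ be finite with $\omega_2\in M$. A set $W\subseteq X$ of cardinality $\aleph_1$ is an *$(n,M)$-fan* if there are *parameters*
$$t_\mu\in{}^nS_\mu,\quad \gamma_\mu<\mu\quad(\mu\in M),\qquad d_\mu\in\textstyle\prod\mathfrak a_\mu\quad(\mu\in M\setminus\{\omega_2\})$$
such that:

(a) the map $x\mapsto i_x$ and the maps $x\mapsto x_\mu(n)$, for $\mu\in M$, are one-to-one on $W$;

(b) $x_\mu\restriction n=t_\mu$ for $x\in W$ and $\mu\in M$;

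(c) $g^{\omega_2}_{i_x}(x_{\omega_2}(n))\le\gamma_{\omega_2}\le x_{\omega_2}(n)$ for $x\in W$;

(d) for $x\in W$ and $\mu\in M\setminus\{\omega_2\}$, we have $g^\mu_{d_\mu}(x_\mu(n))=\gamma_\mu$, and $h_\nu(x)\le d_\mu(\nu)$ for all $\nu\in\mathfrak a_\mu$.

An *$n$-fan* is an $(n,L_n)$-fan. If $x\ne y$ lie in an $n$-fan $W$, then $n$ is the first place where $x_{\omega_2}$ and $y_{\omega_2}$ differ. So $W$ determines $n$, and we write $n=n(W)$.

**2.6 Lemma.** *1) Let $\theta\in K$ and $A\subseteq X$ with $|A|<\theta$. There is $F:A\to\omega$ such that, for every $n$ and every $n$-fan $W$, the set $\{x\in W\cap A:F(x)\le n\}$ is finite.*

*2) For every $f:X\to\omega$ there are $n$ and an $n$-fan on which $f$ is constantly $n$.*

Part 1) is proved in 2.7–2.8, and part 2) in 2.9–2.11.

**2.7 Definition.** By induction on $\mu\in K$ we define $F_{\mu,\xi}(x)<\omega$ whenever $h_\mu(x)\le\xi<\mu$.

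*Case 1: $\mu=\omega_1$.* Fix one-to-one maps $c_\xi:\xi+1\to\omega$, and put $F_{\mu,\xi}(x)=c_\xi(i_x)$.

*Case 2: $\mu\in L$.* Every $x_\mu(k)$ lies in $S_\mu\cap\xi$. Say that $x$ *stays* at $(\mu,\xi)$ if
$$\ell^\mu_\xi(x_\mu(k))(\nu)\le h_\nu(x)\quad\text{for all }k<\omega\text{ and }\nu\in\mathfrak a_\mu.$$
If $x$ stays, put $F_{\mu,\xi}(x)=r(\mu)$. Otherwise let $(k,\nu)$ be the lexicographically first pair for which $\zeta=\ell^\mu_\xi(x_\mu(k))(\nu)$ exceeds $h_\nu(x)$. Put
$$F_{\mu,\xi}(x)=\max\{r(\mu),\ k+1,\ F_{\nu,\zeta}(x)\}.$$

*Case 3: otherwise.* Since $\xi\ge h_\mu(x)$, some $\nu\in\mathfrak b_\mu$ satisfies $h_\nu(x)\le f^\mu_\xi(\nu)$. For the least such $\nu$ put
$$F_{\mu,\xi}(x)=\max\{r(\mu),\ F_{\nu,f^\mu_\xi(\nu)}(x)\}.$$

In all cases $F_{\mu,\xi}(x)\ge r(\mu)$.

**2.8 Claim.** *If $W$ is an $n$-fan, $\mu\in K$ and $\xi<\mu$, then*
$$W_{\mu,\xi}=\{x\in W:h_\mu(x)\le\xi\text{ and }F_{\mu,\xi}(x)\le n\}$$
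*is finite.*

*Proof.* We use induction on $\mu$, for all $\xi$ at once. If $\mu\notin K_n$ the set is empty, so assume $\mu\in K_n$.

*Case 1: $\mu=\omega_1$.* The function $F_{\mu,\xi}$ is one-to-one on $W_{\mu,\xi}$, by 2.5(a).

*Case 2: $\mu\in L$.* Suppose first that $x\in W_{\mu,\xi}$ does not stay, and let $k,\nu,\zeta$ be as in 2.7. Then $k<n$, so $x_\mu(k)=t_\mu(k)$. Thus $\zeta=\ell^\mu_\xi(t_\mu(k))(\nu)$ depends only on $(k,\nu)$. Also $x\in W_{\nu,\zeta}$. There are finitely many pairs $(k,\nu)\in n\times\mathfrak a_\mu$, so by the induction hypothesis there are finitely many such $x$.

It remains to count the members of $W_{\mu,\xi}$ that stay.

If $\mu>\omega_2$, then by 2.5(d) each of them satisfies
$$\ell^\mu_\xi(x_\mu(n))\le d_\mu\quad\text{and}\quad g^\mu_{d_\mu}(x_\mu(n))=\gamma_\mu.$$
By 1.4(c) and 2.5(a), there is at most one.

If $\mu=\omega_2$, suppose that infinitely many stay. Choose an $\omega$-sequence of them along which $x_{\omega_2}(n)$ increases. The ordinals $i_x$ cannot decrease at every step. So we find $x,y$ that stay, with
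$$\alpha=x_{\omega_2}(n)<\beta=y_{\omega_2}(n)\quad\text{and}\quad i_x\le i_y.$$
Both $\ell^{\omega_2}_\xi(\alpha)$ and $\ell^{\omega_2}_\xi(\beta)$ are at most $i_y$. By 1.7 and 2.5(c),
$$\alpha<g^{\omega_2}_{i_y}(\beta)\le\gamma_{\omega_2}\le\alpha,$$
a contradiction.

*Case 3: otherwise.* Each $x\in W_{\mu,\xi}$ lies in $W_{\nu,f^\mu_\xi(\nu)}$ for some $\nu\in\mathfrak b_\mu$. That set is empty unless $\nu\in K_n$, and it is finite by the induction hypothesis. $\square_{2.8}$

*Proof of 2.6(1).* As $\theta$ is regular, some $\xi<\theta$ bounds $h_\theta$ on $A$. Take $F=F_{\theta,\xi}\restriction A$ and apply 2.8. $\square_{2.6(1)}$

For part 2) we use stationary splitting in trees, a standard device (compare [RuSh 117]). For $Z\subseteq X$, $\mu\in L$ and a finite sequence $s$, let
$$Z[\mu,s]=\{x\in Z:x_\mu\text{ extends }s\}.$$

**2.9 Definition.** Fix $n$, and list $L_n$ as $\omega_2=\mu_1<\dots<\mu_p$, where $p=p(n)$. By induction on $q\le p$ we define when $Z\subseteq X$ is *$(n,q)$-large*.

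(a) $Z$ is $(n,0)$-large if $\{i_x:x\in Z\}$ is uncountable.

(b) For $q\ge1$, $Z$ is $(n,q)$-large if there is $t\in{}^nS_{\mu_q}$ such that $Z[\mu_q,t^\frown\langle\beta\rangle]$ is $(n,q-1)$-large for stationarily many $\beta\in S_{\mu_q}$.

**2.10 Claim.** *If $X=\bigcup_nZ_n$, then for some $n$ the set $Z_n$ is $(n,p(n))$-large.*

*Proof.* Suppose not. We construct a member $x$ of $X$ that lies in no $Z_n$. At stage $n$ the sequences $x_\mu\restriction n$, for $\mu\in L$, are known, and we choose the ordinals $x_\mu(n)$. For $\mu\notin L_n$, choose any member of $S_\mu$.

List $L_n$ as in 2.9, and put $Z_n^p=Z_n$. For $q=p,\dots,1$ in turn, we have a set $Z_n^q$ that is not $(n,q)$-large. Since $S_{\mu_q}$ is stationary, we can choose $x_{\mu_q}(n)\in S_{\mu_q}$ so that
$$Z_n^{q-1}=Z_n^q[\mu_q,\ x_{\mu_q}\restriction(n+1)]$$
is not $(n,q-1)$-large. This completes stage $n$, and the set $I_n=\{i_y:y\in Z_n^0\}$ is countable.

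After all stages, choose $i_x\in\omega_1\setminus\bigcup_nI_n$. If $x\in Z_n$, then $x\in Z_n^0$ by construction, so $i_x\in I_n$. This is impossible. $\square_{2.10}$

**2.11 Claim.** *In the notation of 2.9, if $1\le q\le p$, then every $(n,q)$-large set $Z$ contains an $(n,\{\mu_1,\dots,\mu_q\})$-fan.*

*Proof.* We use induction on $q$. Write $\mu=\mu_q$. Fix $t$ and a stationary $T\subseteq S_\mu$ such that $Z_\beta=Z[\mu,t^\frown\langle\beta\rangle]$ is $(n,q-1)$-large for all $\beta\in T$.

*Case 1: $q=1$, so $\mu=\omega_2$.* Let $j<\omega_1$. For each $\beta\in T$, some $x\in Z_\beta$ has $i_x\ge j$. Apply the $\omega_2$-completeness of the nonstationary ideal, and then Fodor's lemma. We get ordinals $i(j)\in[j,\omega_1)$ and $\gamma(j)<\omega_2$, and a stationary $T_j\subseteq T$, such that for all $\beta\in T_j$:
$$i(j)\in\{i_x:x\in Z_\beta\}\quad\text{and}\quad g^{\omega_2}_{i(j)}(\beta)=\gamma(j).$$

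Let $\gamma=\sup_{j<\omega_1}\gamma(j)<\omega_2$. Let $J\subseteq\omega_1$ be an uncountable set on which $j\mapsto i(j)$ is one-to-one. For $j\in J$ choose pairwise distinct $\beta_j\in T_j\setminus\gamma$, and choose $x^j\in Z_{\beta_j}$ with $i_{x^j}=i(j)$. Then $\{x^j:j\in J\}$ is an $(n,\{\omega_2\})$-fan with parameters $t$ and $\gamma$.

*Case 2: $q>1$.* Put $M=\{\mu_1,\dots,\mu_{q-1}\}$. For $\beta\in T$, the induction hypothesis gives an $(n,M)$-fan $W_\beta\subseteq Z_\beta$. Let $\pi_\beta$ be a tuple of parameters for it.

Every $\nu\in\mathfrak a_\mu$ is regular and larger than $\aleph_1=|W_\beta|$. So there is $d_\beta\in\prod\mathfrak a_\mu$ with $h_\nu(x)\le d_\beta(\nu)$ for all $x\in W_\beta$ and $\nu\in\mathfrak a_\mu$.

There are at most $\mu_{q-1}$ possible tuples $\pi_\beta$, and at most $\max\mathfrak a_\mu$ possible $d_\beta$. Both numbers are below $\mu$. Hence $(\pi_\beta,d_\beta)$ has a constant value $(\pi,d)$ on a stationary subset of $T$. By Fodor's lemma, $g^\mu_d$ has a constant value $\gamma$ on a further stationary subset. Choose pairwise distinct $\beta_j$, for $j<\omega_1$, from that subset.

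By induction on $j<\omega_1$ choose $x^j\in W_{\beta_j}$ such that, for all $j'<j$,
$$i_{x^j}\ne i_{x^{j'}}\quad\text{and}\quad x^j_\nu(n)\ne x^{j'}_\nu(n)\ \text{ for all }\nu\in M.$$
By 2.5(a) for $W_{\beta_j}$, these demands exclude only countably many of its members.

Now $x^j_\mu\restriction(n+1)=t^\frown\langle\beta_j\rangle$. So $\{x^j:j<\omega_1\}$ is an $(n,M\cup\{\mu\})$-fan. Its parameters are $\pi$ together with $t_\mu=t$, $\gamma_\mu=\gamma$ and $d_\mu=d$. $\square_{2.11}$

*Proof of 2.6(2).* Apply 2.10 to the sets $Z_n=f^{-1}\{n\}$, and then 2.11 with $q=p(n)$. $\square_{2.6}$

## §3. The Spaces

Both spaces consist of a closed discrete set and isolated points. This form is customary in the subject; see [LL] and [Sh E9].

**3.1 Observation.** *Let $Y$ be the disjoint union of $E$ and $P$. For $z\in E$, let $\langle U_m(z):m<\omega\rangle$ be a decreasing sequence with $z\in U_m(z)\subseteq\{z\}\cup P$. Assume:*

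*(a) for each $w\in P$ there is $m$ such that $w\notin U_m(z)$ for all $z\in E$;*

*(b) for distinct $z,z'\in E$ there is $m$ such that $U_0(z)\cap U_m(z')=\emptyset$.*

*Make the points of $P$ isolated, and take the sets $U_m(z)$ as a neighbourhood base at $z$. Then $Y$ is a zero-dimensional Moore space in which $E$ is closed and discrete.*

*Proof.* The singletons from $P$ are clopen by (a), and the sets $U_m(z)$ are clopen by (b). They form a base that separates points. Consider the open covers
$$\mathcal G_m=\{U_m(z):z\in E\}\cup\{\{w\}:w\in P\}.$$
The star of $z\in E$ in $\mathcal G_m$ is $U_m(z)$. By (a), the star of $w\in P$ is $\{w\}$ for large $m$. So these covers form a development. $\square_{3.1}$

**3.2 Context.** Let $\lambda<\lambda^*$. By 2.2(4), fix a nice set $K$ and some $\theta\in K$ with $\theta\ge\lambda$. We use $X$ and the fans of §2 for this $K$.

**3.3 Proof of Theorem 1.2.** Let $E=X$, and let $P$ be the set of all $n$-fans, for all $n$. For $x\in X$ put
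$$U_m(x)=\{x\}\cup\{W\in P:x\in W\text{ and }n(W)\ge m\}.$$
Clause 3.1(a) holds with $m=n(W)+1$. All fans containing two given points have the same $n(W)$, by 2.5, and this gives 3.1(b). Let $Y$ be the resulting Moore space.

*$Y$ is not meta-Lindelöf.* Let $\mathcal V$ be an open cover refining $\mathcal G_0$. For $x\in X$ choose $V_x\in\mathcal V$ containing $x$. The only member of $\mathcal G_0$ containing $x$ is $U_0(x)$, so $V_x\cap X=\{x\}$. In particular the sets $V_x$ are distinct.

Choose $f:X\to\omega$ with $U_{f(x)}(x)\subseteq V_x$. By 2.6(2) there is a fan $W$ on which $f$ is constantly $n(W)$. The point $W$ of $Y$ belongs to $V_x$ for each of the $\aleph_1$ members $x$ of $W$. So $\mathcal V$ is not point-countable. It follows that $Y$ has no point-countable base.

*Small subspaces.* Let $B\subseteq Y$ have cardinality $<\lambda$. Apply 2.6(1) to $A=B\cap X$, obtaining $F$. The family
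$$\{U_m(x)\cap B:x\in A,\ m\ge F(x)\}\cup\{\{W\}:W\in B\cap P\}$$
is a base for $B$.

A point $x\in A$ belongs only to its own countably many basic sets. A fan $W$ belongs to $U_m(x)$, with $m\ge F(x)$, only if $x\in W$ and $F(x)\le m\le n(W)$. By the choice of $F$, there are finitely many such pairs $(x,m)$. So the base is point-countable.

Finally, given an open cover of $B$, choose for each $x\in A$ one of its basic sets that lies inside a member of the cover. Add the singletons from $B\cap P$. The result is a point-finite open refinement, so $B$ is metacompact. $\square_{1.2}$

**3.4 Proof of Theorem 1.3.** Let $Q$ be the set of pairs $q=(n_q,\langle x_q^j:j<\omega\rangle)$ such that the $x_q^j$ are distinct members of a single $n_q$-fan. Let $E$ be the disjoint union of $X$ and $Q$, and let $P=Q\times\omega$. Put
$$U_m(q)=\{q\}\cup\{(q,j):j\ge m\},$$
$$U_m(x)=\{x\}\cup\{(q,j):x_q^j=x\text{ and }n_q\ge m\}.$$

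For the point $(q,j)$, clause 3.1(a) holds with any $m>\max\{j,n_q\}$. Neighbourhoods of distinct members of $X$ are disjoint, and so are those of distinct members of $Q$. The sets $U_0(x)$ and $U_0(q)$ share at most one point. Together with 3.1(a), this gives 3.1(b).

*The set $E$ cannot be separated.* Let $f:E\to\omega$. By 2.6(2) there is $q\in Q$ with $f(x_q^j)=n_q$ for all $j$. For $j\ge f(q)$, the point $(q,j)$ lies in both $U_{f(q)}(q)$ and $U_{f(x_q^j)}(x_q^j)$. So the space is not collectionwise Hausdorff.

*Small subspaces.* Let $B$ be a subspace of cardinality $<\lambda$, and take $F$ for $A=B\cap X$ from 2.6(1). For $q\in B\cap Q$, only finitely many $j$ satisfy $x_q^j\in A$ and $F(x_q^j)\le n_q$. Let $F(q)$ exceed all of them.

The sets $U_{F(z)}(z)\cap B$, for $z\in B\cap E$, are now pairwise disjoint. All remaining points of $B$ are isolated. Thus $B$ is a topological sum of first countable Hausdorff spaces, each with at most one non-isolated point. Such spaces are metrizable, and hence so is $B$. $\square_{1.3}$

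**3.5 Remark.** 1) We may discard the members of $K$ above $\theta$. Both spaces then have cardinality at most $\theta^{\aleph_1}$, and the proofs cover all subspaces of cardinality $<\theta$. So under GCH, every nice $\theta\ge\aleph_2$ carries examples of cardinality exactly $\theta$. The case $\theta=\aleph_2$ needs only $K=\{\omega_1,\omega_2\}$ and Claim 1.7. Fact 1.5 is what takes the construction across singular cardinals of uncountable cofinality.

2) Some bound on $\lambda$ is necessary, since $NPB(\kappa)$ fails when $\kappa$ is supercompact. To see this, let $Y$ be a witness, and let $j:V\to N$ be a $(|Y|+\kappa)$-supercompactness embedding. By first countability, $j[Y]$ is a subspace of $j(Y)$ homeomorphic to $Y$. In $N$ it has cardinality below $j(\kappa)$, so it has a point-countable base, a contradiction.

**3.6 Question.** 1) Does ZFC prove $NPB(\lambda^*)$?

2) Does ZFC give a witness to $NPB(\aleph_2)$ of cardinality $\aleph_2$?

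3) Is there in ZFC a first countable space that is not meta-Lindelöf, in which all subspaces of cardinality $\aleph_1$ are metrizable?
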